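\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{The optimal lower bound on the spectral gap\\ of weakly interacting quantum chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest spectral gap that a weak interaction of given local strength can leave in a chain of uncoupled, gapped spins. The gap decreases by at most the sum of the oscillations of the interaction terms acting on one site. This bound is attained and has no corrections of higher order in the coupling constant. It holds uniformly in the length of the chain and in the dimension of the spins, and it extends to arbitrary interaction graphs. For nearest-neighbor interactions of norm $|t|$ it reads $\Delta\ge 1-4|t|$. We also prove $\Delta\ge 1-12|t|$ in the explicit range $|t|\le 1/16$, and we show that the optimal bound fails for some couplings below $1/4$.
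\end{abstract}

\section{Introduction: Models and Results}

This paper concerns the spectral gap of a chain of gapped spins coupled by a weak interaction. Fr\"ohlich and Pizzo \cite{FP} showed that, if the on-site gap is $1$ and the coupling constant satisfies $|t|<t_0$, then the ground state is unique and the gap is at least $\frac12$, for some $t_0>0$ independent of the length of the chain. We replace $\frac12$ by the best possible function of $t$ at weak coupling, and we locate the best $t_0$ within a factor of $3$ for nearest-neighbor interactions and within a factor of $9$ in general.

The stability of such gaps has a long history. Expansions of the ground state were developed in \cite{KT,DK,Y}, and iterated conjugations in \cite{DFFR,BHM}. The method of \cite{FP} has been extended to unbounded interactions and to higher dimensions \cite{DFPR1,DFPR2}. Frustration-free reference Hamiltonians are treated in \cite{MZ,MN,NSY}, and general interaction graphs in \cite{YL,DKLOR}. These works give lower bounds such as $\frac12$ or $1-C|t|$. To our knowledge, none of them identifies the optimal bound. The best explicit threshold that we know for general pair interactions is due to Bravyi, DiVincenzo and Loss \cite{BDL}: for qubits on a graph of degree $d$, with interaction terms of norm at most $|t|$, the gap is at least $\frac12$ if $d|t|\le 2^{-17}$. Theorem \ref{explicit} below replaces $2^{-17}$ by $\frac1{12}$, for spins of any dimension. No number above $\frac14$ is possible.

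\subsection{Quantum chains and more general spin systems}

Let $\Lambda$ be a finite set and $\cH=\bigotimes_{x\in\Lambda}\cH_x$, where each $\cH_x$ is finite-dimensional. Each site carries a unit vector $\Omega_x$ and a self-adjoint operator $H_x$ with $H_x\Omega_x=0$, whose lowest eigenvalue on $\Omega_x^\perp$ is $g_x\ge1$. We put $H_X=\sum_{x\in X}H_x$ and study
\begin{equation}\label{K}
K=H_\Lambda+\sum_X V_X .
\end{equation}
Here $X$ runs through a finite family of nonempty subsets of $\Lambda$, with repetitions allowed, and $V_X$ is self-adjoint and supported in $X$. The strength of the interaction is measured by
\[
w_X=\max\operatorname{spec}V_X-\min\operatorname{spec}V_X,\qquad J_x=\sum_{X\ni x}w_X,\qquad J=\max_xJ_x .
\]
We write $\Delta$ for the difference of the two lowest eigenvalues of $K$, counted with multiplicity. Thus $\Delta>0$ includes uniqueness of the ground state.

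The chains of \cite{FP} are the case $\Lambda=\{1,\dots,N\}$ and
\begin{equation}\label{chain}
K_N(t)=\sum_{i=1}^NH_i+t\sum_{k=1}^{\bar k}\sum_{i=1}^{N-k}V_{I_{k;i}},\qquad I_{k;i}=\{i,\dots,i+k\},\qquad \|V_{I_{k;i}}\|\le1 .
\end{equation}
A site lies in at most $\sum_{k=1}^{\bar k}(k+1)$ of these intervals, so $J\le\bar k(\bar k+3)|t|$.

\subsection{Main result}

The three parts of the following theorem are proven in Sections \ref{sec-sharp}, \ref{sec-explicit} and \ref{sec-ex}.

\begin{mainthm}
There is a universal constant $c_*>0$ such that the gap $\Delta_N(t)$ of \eqref{chain} has the following properties, for all $N$, all $\bar k$ and all dimensions of the spins.
\begin{enumerate}
\item[(i)] If $\bar k^2|t|\le c_*$, then
\[
\Delta_N(t)\ge 1-\bar k(\bar k+3)|t| .
\]
For every $N\ge2\bar k+1$ there is a chain for which equality holds.
\item[(ii)] If $\bar k(3\bar k+1)|t|\le\frac14$, then $\Delta_N(t)\ge1-3\bar k(3\bar k+1)|t|$.
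\item[(iii)] The bound in (i) does not extend to all $t$ for which it is positive. Given $\eta>0$, there are a chain with $\bar k=1$ and a coupling $t\in(0,\frac14)$ such that $\Delta_N(t)<\eta\,(1-4t)$.
\end{enumerate}
\end{mainthm}

Part (i) is a case of Theorem \ref{sharp}, which gives
\begin{equation}\label{weyl}
\Delta\ge\min_x\,(g_x-J_x)
\end{equation}
for the systems \eqref{K}. It suffices, for example, that $\max_x\sum_{X\ni x}e^{4|X|}w_X$ be smaller than a universal constant. No geometry and no bound on the number of terms at a site are needed. Weyl's inequality gives $\Delta\ge\min_xg_x-\sum_Xw_X$, and \eqref{weyl} says that the extensive sum can be replaced by the sum over the terms at a single site, with the same coefficient.

\begin{rem}\label{optimal}
Fix $x$ with $J_x\le g_x$. Take $V_X=-w_X(1-|\Omega_x\rangle\langle\Omega_x|)$ for $X\ni x$, and drop all other terms. The sites remain uncoupled, and the gap at $x$ becomes $g_x-J_x$. Hence \eqref{weyl} is attained. After adding constants to the $V_X$, this example with $g_x=1$ and $x=\bar k+1$ gives the equality in (i). Together with (ii), it shows that the largest $t_0$ for which the theorem of \cite{FP} holds for all chains \eqref{chain} satisfies
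\[
\frac1{6\bar k(3\bar k+1)}\le t_0\le\frac1{2\bar k(\bar k+3)} .
\]
For $\bar k=1$ this is $\frac1{24}\le t_0\le\frac18$. The example also shows that the range of couplings in (i) has the optimal order $\bar k^{-2}$. Our constant $c_*$ is small, however, and we do not determine its best value or the exact value of $t_0$.
\end{rem}

First-order perturbation theory suggests (i) up to an error $O(t^2)$. The difficulty is that higher orders have no definite sign, and they might win when the first order nearly saturates the bound. We therefore introduce a nonnegative \emph{defect}, which measures in the exact ground state how far an excitation is from saturating \eqref{weyl}. We then bound every error by a small multiple of this defect. This needs a correlation inequality in which local operators $B$ enter only through the vectors $B\psi$ and $B^\dagger\psi$, where $\psi$ is the ground state, and not through $\|B\|$. That inequality is derived in Section \ref{sec-frame}. Two elementary lemmas are placed in Appendix \ref{app}.

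\medskip\noindent\textbf{Notation}

\smallskip\noindent
1) We put $\Omega=\bigotimes_x\Omega_x$, $P_X=\prod_{x\in X}|\Omega_x\rangle\langle\Omega_x|$, $Q_X=1-P_X$ and $\Theta_X=(1+H_X)^{1/2}$. Note that $Q_X\le\sum_{x\in X}Q_x\le H_X$. The letter $C$ denotes universal constants.

\smallskip\noindent
2) Every $f\in\cH$ has an orthogonal decomposition $f=\sum_{S\subset\Lambda}f_S$, where $f_S=P_{\Lambda\setminus S}\prod_{x\in S}Q_xf$ is excited exactly on $S$. Define $f_Sg_T$ to be the tensor product of the two excitations if $S\cap T=\emptyset$, and zero otherwise. This makes $\cH$ a commutative algebra with unit $\Omega$, as in \cite{Y,BDL}. Each $P_X$ is multiplicative, and $H_\Lambda$ is a derivation. Multiplication by $f$ is denoted by $\hat f$. Since $\|\hat f_S\|=\|f_S\|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{mult}
\|\hat f\|\le2^{|X|/2}\|f\|\qquad\text{if }f=P_{\Lambda\setminus X}f .
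\end{equation}

\noindent
3) In Sections \ref{sec-frame} and \ref{sec-sharp} we add constants to the interaction terms so that
\[
V_X=-w_X\Pi_X,\qquad 0\le\Pi_X\le1 .
\]
We write $E$ for the ground-state energy and put $L=K-E\ge0$.

\section{Local conjugations and correlations in the ground state}\label{sec-frame}

Throughout this section we assume that
\begin{equation}\label{eps}
\varepsilon:=\max_x\sum_{X\ni x}e^{4|X|}w_X\le\frac1{1280}.
\end{equation}

\subsection{Block-diagonalization}

We first block-diagonalize $K$ by a quadratically convergent sequence of Lie--Schwinger conjugations. Constructions of this kind are known. The norms and commutator estimates used here follow \cite{ADHH,YL}; see also \cite{DFFR,BHM,DKLOR}. We give the proof because we need the particular statement (b) below.

A \emph{profile} is a nonnegative function $\mu$ on the nonempty subsets of $\Lambda$. We set
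\[
\|\mu\|_\kappa=\max_y\sum_{S\ni y}e^{\kappa|S|}\mu(S),\qquad
(\mu\star\nu)(S)=2\sum_{X\cup Y=S,\ X\cap Y\ne\emptyset}\mu(X)\nu(Y).
\]
The norm $\|\mu\|'_\kappa$ is defined with an extra factor $|S|$ in the sum. The profile $\delta_X$ equals $1$ at $X$ and $0$ elsewhere.

\begin{prop}\label{frame}
There is a unitary operator $U$ with the following properties.
\begin{enumerate}
\item[(a)] The vector $\psi=U\Omega$ is the ground state of $K$, and $U^\dagger LU\ge(1-65\varepsilon)H_\Lambda$.
\item[(b)] There are profiles $p_X$, vanishing on sets that do not contain $X$, such that
\begin{equation}\label{pX}
\Big\|\sum_X\nu(X)p_X\Big\|_1\le C\varepsilon\|\nu\|_2\quad\text{for every profile }\nu,
\end{equation}
and such that the following holds. If $T$ is supported in $X$ and $\|T\Theta_X^{-1}\|\le1$, then
\[
U^\dagger TU=T+\sum_{S\supset X}T_S,\qquad T_S\text{ supported in }S,\qquad\|T_S\Theta_X^{-1}\|\le p_X(S).
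\]
Here $T$ may map $\cH$ to $\cH'\otimes\cH$, with an auxiliary space $\cH'$ on which $U$ acts trivially.
\end{enumerate}
\end{prop}

Taking $\nu=\delta_X$ in \eqref{pX} and evaluating at a site of $X$, we obtain
\begin{equation}\label{pXsum}
\sum_Se^{|S|}p_X(S)\le C\varepsilon e^{2|X|}.
\end{equation}

\begin{proof}
\emph{Seminorms.} A \emph{word} with support $S$ is an operator $\Phi$ supported in $S$ for which there are $A,B\subset S$ such that $\Phi=\pi_A\Phi\pi_B$, where $\pi_A=P_{S\setminus A}\prod_{x\in A}Q_x$. A product of two words is a word whose support is the union of their supports. Say that $\mu$ \emph{dominates} an operator $Z$ if $Z$ is a scalar plus a sum of words, and the norms of the words with support $S$ add up to at most $\mu(S)$. If $\mu$ and $\nu$ dominate two operators, then $\mu\star\nu$ dominates their commutator.

Let $|Z|_\kappa$ and $|Z|'_\kappa$ be the infima of $\|\mu\|_\kappa$ and $\|\mu\|'_\kappa$ over the profiles dominating $Z$. For a vector $f$, let $|f|_\kappa$ be the norm of the profile $S\mapsto\|f_S\|$. Then $|Z\Omega|_\kappa\le|Z|_\kappa$, $|\hat f|_\kappa\le|f|_\kappa$ and $|\hat f|'_\kappa\le|H_\Lambda f|_\kappa$.

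\emph{Iteration.} Put $\kappa_n=1+2^{-n}$, $\delta_n=2^{-n-2}$ and $\varepsilon_n=4^{-n}\varepsilon$. We construct operators $K_n=H_\Lambda+Z_n$, unitarily equivalent to $K_0=K$, with
\begin{equation}\label{ind}
|Z_n|'_{\kappa_n}\le(65-64\cdot2^{-n})\,\varepsilon,\qquad|Z_n\Omega|_{\kappa_n}\le\varepsilon_n .
\end{equation}
For $n=0$ this holds because $V_X$ is a sum of $4^{|X|}$ words of norm at most $w_X$, and $k4^k\le e^{2k}$.

Assume \eqref{ind}, so that $|Z_n|'_{\kappa_n}\le\frac1{16}$. For $g\perp\Omega$ let $G=\hat g-\hat g^\dagger$. By Lemma \ref{profiles},
\[
|[Z_n,G]|_{\kappa_n}\le4|Z_n|'_{\kappa_n}|G|'_{\kappa_n}\le\tfrac12|H_\Lambda g|_{\kappa_n}.
\]
The contraction principle therefore gives a solution of
\[
H_\Lambda g=-Q_\Lambda\big(Z_n+[Z_n,G]\big)\Omega,\qquad|H_\Lambda g|_{\kappa_n}\le2\varepsilon_n .
\]
Call the corresponding generator $G_n$, and put $Y=[K_n,G_n]$. Since $[H_\Lambda,\hat g]=\widehat{H_\Lambda g}$, we have
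\[
|G_n|_{\kappa_n}\le4\varepsilon_n,\qquad|Y|_{\kappa_n}\le5\varepsilon_n,\qquad Q_\Lambda(Z_n+Y)\Omega=0 .
\]
Define
\[
K_{n+1}=e^{-G_n}K_ne^{G_n}=K_n+Y+R,\qquad R=\sum_{m\ge1}\frac{(-\operatorname{ad}G_n)^m(Y)}{(m+1)!}.
\]
As $16\varepsilon_n/\delta_n\le\frac1{20}$, Lemma \ref{profiles} gives
\[
|R|_{\kappa_n-\delta_n}\le5\varepsilon_n\sum_{m\ge1}\frac{20^{-m}}{m+1}\le\varepsilon_{n+1},\qquad
|Y+R|'_{\kappa_{n+1}}\le\frac{6\varepsilon_n}{\delta_n}\le32\cdot2^{-n}\varepsilon .
\]
This proves \eqref{ind} for $n+1$. The product $U=e^{G_0}e^{G_1}\cdots$ converges, since $\|G_n\|\le4|\Lambda|\varepsilon_n$. In the limit, $U^\dagger KU=H_\Lambda+Z$ with $|Z|'_1\le65\varepsilon$ and $Z\Omega=E'\Omega$ for some $E'$.

\emph{Proof of (a).} Write $Z$ as a scalar plus words, in such a way that the words containing any given site have total norm at most $65\varepsilon$. Modify each word $\Phi=\pi_A\Phi\pi_B$ as follows. If $B=\emptyset$, subtract $\widehat{\Phi\Omega}$. If $A=\emptyset\neq B$, subtract $(\widehat{\Phi^\dagger\Omega})^\dagger$. Otherwise leave it unchanged. The modified term $D$ satisfies $D=Q_SDQ_S$ and $\|D\|\le\|\Phi\|$. The subtracted operators add up to a scalar, because $Z=Z^\dagger$ and $Q_\Lambda Z\Omega=0$. Hence $Z-E'$ is the sum of the terms $D$, and $\pm(Z-E')\le65\varepsilon H_\Lambda$. Thus $E'=E$, and (a) follows.

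\emph{Proof of (b).} The operator $\hat g_S$ replaces the vacuum on $S$ by $g_S$ and annihilates its orthogonal complement. Therefore
\[
\|\Theta_X\hat g_S\Theta_X^{-1}\|^2\le\|g_S\|^2+\langle g_S,H_\Lambda g_S\rangle,\qquad
\|\Theta_X\hat g_S^\dagger\Theta_X^{-1}\|\le\|g_S\| .
\]
So the term $G_{n,S}=\hat g_S-\hat g_S^\dagger$ of $G_n$ and its conjugate $\Theta_XG_{n,S}\Theta_X^{-1}$ both have norm at most $\gamma_n(S):=4\|H_\Lambda g_S\|$. It follows that, for any $T'$,
\[
\|[T',G_{n,S}]\Theta_X^{-1}\|\le2\gamma_n(S)\|T'\Theta_X^{-1}\| .
\]
Expanding in commutators, we see that conjugation by $e^{G_n}$ acts on bounds for these weighted norms through the linear map $\mathcal M_n=\sum_{m\ge0}(\gamma_n\star)^m/m!$. Since $\|\gamma_n\|_{\kappa_n}\le8\varepsilon_n$, Lemma \ref{profiles} gives
\[
\|(\mathcal M_n-1)\nu\|_{\kappa_{n+1}}\le C2^{-n}\varepsilon\|\nu\|_{\kappa_n}.
\]
The profiles $p_X=(\cdots\mathcal M_1\mathcal M_0-1)\delta_X$ have the required properties.
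\end{proof}

\subsection{A correlation inequality without operator norms}

For $\xi\in\cH$, let $\xi^\perp$ be its component orthogonal to $\psi$, and put
\[
\|\xi\|_-=\|L^{-1/2}\xi^\perp\|=\sup\{|\langle r,\xi\rangle|:\ r\perp\psi,\ \langle r,Lr\rangle\le1\}.
\]

\begin{lem}\label{corr}
For arbitrary operators $B_X$ supported in $X$,
\[
\Big\|\sum_Xw_XB_X\psi\Big\|_-^2\le C\varepsilon\sum_Xw_X\Big(\|\Theta_X^{-1}B_X\psi\|^2+\|\Theta_X^{-1}B_X^\dagger\psi\|^2\Big).
\]
\end{lem}

\begin{proof}
Let $r\perp\psi$, so that $r'=U^\dagger r$ is orthogonal to $\Omega$. Fix $X$, and let $\cH'$ be a copy of $\cH_X=\bigotimes_{x\in X}\cH_x$. Define $T:\cH\to\cH'\otimes\cH$ by
\[
T(\eta\otimes\zeta)=\Theta_X\eta\otimes(\Omega_X\otimes\zeta),\qquad\eta\in\cH_X,\quad\zeta\in\cH_{\Lambda\setminus X},
\]
where $\Omega_X=\bigotimes_{x\in X}\Omega_x$. Then $T\Theta_X^{-1}$ is an isometry. If $B'=\Theta_X^{-1}B_X\Theta_X^{-1}$ acts on $\cH'$, then $B_X=T^\dagger B'T$. With $\tilde T=U^\dagger TU$ and $c=\tilde T\Omega$, we get
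\[
\langle r,B_X\psi\rangle=\langle\tilde Tr',B'c\rangle,\qquad
\|B'c\|=\|\Theta_X^{-1}B_X\psi\|,\qquad\|B'^\dagger c\|=\|\Theta_X^{-1}B_X^\dagger\psi\| .
\]
By Proposition \ref{frame}(b), $\tilde T=\sum_{S\supset X}\tilde T_S$, where $\tilde T_S$ is supported in $S$ and
\[
2^{|S|/2}\|\tilde T_S\Theta_X^{-1}\|\le m_X(S):=2^{|S|/2}(\delta_X+p_X)(S).
\]
Put $c^S=\tilde T_S\Omega$, so that $c=\sum_Sc^S$ and $c^S=P_{\Lambda\setminus S}c^S$. We split $\tilde T=(\tilde T-\hat c)+\hat c$, where multiplication by a vector of $\cH'\otimes\cH$ is understood componentwise.

The operators $\tilde T_S$ and $\widehat{c^S}$ agree on the range of $P_S$. Moreover $Q_S\Theta_X^2\le2H_S$. Using \eqref{mult}, we find
\[
\|(\tilde T-\hat c)r'\|\le\sum_S\big\|(\tilde T_S-\widehat{c^S})Q_Sr'\big\|\le2\sum_Sm_X(S)\|H_S^{1/2}r'\| .
\]
In the remaining term we move $B'$ to the left and expand only the vector on the right:
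\[
\langle\hat c\,r',B'c\rangle=\sum_S\big\langle(B'^\dagger c)\,r',c^S\big\rangle
=\sum_S\big\langle(P_{\Lambda\setminus S}B'^\dagger c)(P_{\Lambda\setminus S}r'),c^S\big\rangle .
\]
Because $r'\perp\Omega$, we have $\|P_{\Lambda\setminus S}r'\|\le\|Q_Sr'\|$. By \eqref{mult}, the term labeled by $S$ is at most $\|B'^\dagger c\|\,m_X(S)\|H_S^{1/2}r'\|$ in modulus. Altogether,
\begin{equation}\label{single}
|\langle r,B_X\psi\rangle|\le\big(2\|B'c\|+\|B'^\dagger c\|\big)\sum_Sm_X(S)\|H_S^{1/2}r'\| .
\end{equation}
By \eqref{pXsum}, $\sum_Sm_X(S)\le Ce^{2|X|}$. We apply the Cauchy--Schwarz inequality, and then \eqref{pX} to the weights $w_Xe^{2|X|}$:
\[
\sum_Xw_X\Big(\sum_Sm_X(S)\|H_S^{1/2}r'\|\Big)^2\le C\sum_{X,S}w_Xe^{2|X|}m_X(S)\langle r',H_Sr'\rangle\le C\varepsilon\langle r',H_\Lambda r'\rangle .
\]
By Proposition \ref{frame}(a), this is at most $C\varepsilon\langle r,Lr\rangle$. Multiply \eqref{single} by $w_X$, sum over $X$, and use the Cauchy--Schwarz inequality once more.
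\end{proof}

\begin{lem}\label{onebody}
Let $T_x$ be supported at $x$, and put $t_x=\|T_x\Theta_x^{-1}\|$ and $T=\sum_xT_x$. For $r\perp\psi$,
\[
\big|\langle r,T\psi\rangle-\langle U^\dagger r,T\Omega\rangle\big|\le C\varepsilon\Big(\sum_xt_x^2\Big)^{1/2}\langle r,Lr\rangle^{1/2}.
\]
\end{lem}

\begin{proof}
As above, $\|P_{\Lambda\setminus S}r'\|\le\|H_S^{1/2}r'\|$. By Proposition \ref{frame}(b), the left side is therefore at most
\[
\sum_{x,S}t_x\,p_{\{x\}}(S)\|H_S^{1/2}r'\|\le\Big(\sum_{x,S}t_x^2\,p_{\{x\}}(S)\Big)^{1/2}\Big(\sum_{x,S}p_{\{x\}}(S)\langle r',H_Sr'\rangle\Big)^{1/2}.
\]
Use \eqref{pXsum} for the first factor, and \eqref{pX} and Proposition \ref{frame}(a) for the second.
\end{proof}

\section{The defect of an excitation, and the optimal bound}\label{sec-sharp}

To obtain the right dependence on the range of the interaction, we allow the sites to be grouped. Fix a partition of $\Lambda$ into \emph{cells} $b$, which may be single sites. Let $n_X$ be the number of cells meeting $X$, let $\bar X$ be their union, and put
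\begin{equation}\label{epscell}
\varepsilon=\max_b\sum_{X\cap b\ne\emptyset}e^{4n_X}w_X .
\end{equation}
This is the number \eqref{eps} for the system whose sites are the cells. We assume that it is smaller than a suitable universal constant. Then Section \ref{sec-frame} applies to that system, and Lemma \ref{corr} holds with $\Theta_{\bar X}$ in place of $\Theta_X$. The quantities $g_x$ and $J_x$ still refer to the original sites, and $J\le\varepsilon$.

Dividing $K$ by $\min_xg_x$ does not increase $\varepsilon$, so we may assume that $\min_xg_x=1$. Then
\[
\omega:=\min_x(g_x-J_x)\in[1-\varepsilon,1].
\]
Our aim is to prove that $L\ge\omega$ on $\psi^\perp$. We abbreviate $\langle\psi,B\psi\rangle$ by $\langle B\rangle$.

\subsection{One-particle excitations: Definitions and algebraic identities}

Let $\cK_x$ be the spectral subspace of $H_x$ for the interval $[1,\frac32]$, and let $h=\bigoplus_xH_x$ act on $\cK=\bigoplus_x\cK_x$. For $v\in\cK$, let $v_X$ be its restriction to $X$, and put
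\[
a^\dagger(v)=\sum_x|v_x\rangle\langle\Omega_x|,\qquad a(v)=a^\dagger(v)^\dagger .
\]
Then $[H_\Lambda,a^\dagger(v)]=a^\dagger(hv)$ and
\begin{equation}\label{ccr}
[a(v),a^\dagger(v)]=\|v\|^2-\sum_x\big(\|v_x\|^2Q_x+|v_x\rangle\langle v_x|\big).
\end{equation}
If $v$ is supported in $Z$, then $\|a(v)\xi\|\le\sum_x\|v_x\|\|Q_x\xi\|\le\|v\|\|H_Z^{1/2}\xi\|$. With \eqref{ccr}, and by taking adjoints, this gives
\begin{equation}\label{number}
\|a^\#(v)\Theta_Z^{-1}\|\le\|v\|,\qquad\|\Theta_Z^{-1}a^\#(v)\|\le\|v\|,\qquad a^\#\in\{a,a^\dagger\}.
\end{equation}

Let $\Gamma$ act on $\cK_x$ as $H_x-J_x-\omega$, so that $0\le\Gamma\le1$. Fix $u\in\cK$, and put $A=a^\dagger(u)$ and $A_X=a^\dagger(u_X)$. Since $\sum_Xw_XA_X=\sum_xJ_xa^\dagger(u_x)$, we have the identity
\begin{equation}\label{F}
F:=[K,A]-\omega A=a^\dagger(\Gamma u)+\sum_Xw_XB_X,\qquad B_X=(1-\Pi_X)A_X+A_X\Pi_X .
\end{equation}
The term $V_X$ lowers the energy of the excitation by the full amount when $\Pi_X$ equals $0$ on $\psi$ and $1$ on $A_X\psi$. We measure the failure of these two conditions by
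\[
\theta_X=\|\Pi_X^{1/2}\psi\|,\qquad d_X=\|(1-\Pi_X)^{1/2}A_X\psi\|,
\]
and define the \emph{defect}
\[
\cD=\sum_Xw_X\big(d_X^2+\alpha_X^2\theta_X^2\big),\qquad\alpha_X=\|u_X\| .
\]
Note that $\|\Pi_X\psi\|\le\theta_X$ and $\|(1-\Pi_X)A_X\psi\|\le d_X$.

\subsection{Control of the errors by the defect}

The next lemma shows that, if the defect is small, the ground state is nearly empty where the excitation is located. Put
\[
\rho_X^2=\sum_{x\in X}\|u_x\|^2\|Q_x\psi\|^2,\qquad\sigma_X=\|\Theta_{\bar X}A_X^\dagger\psi\| .
\]

\begin{lem}\label{empty}
We have $\|Q_x\psi\|\le\varepsilon$, $\ \rho_\Lambda^2\le\varepsilon\cD$, and $\sum_Xw_X(\rho_X^2+\sigma_X^2)\le10\varepsilon^2\cD$.
\end{lem}

\begin{proof}
For $Z\subset\Lambda$, remove the interaction terms that meet $Z$:
\[
L_Z=L+\sum_{Y\cap Z\neq\emptyset}w_Y\Pi_Y\ \ge\ L\ \ge\ 0 .
\]
The operator $L_Z-H_Z$ acts trivially on $Z$. Compressing it to the range of $P_Z$ shows that it is nonnegative. Thus $0\le H_Z\le L_Z$, and these two operators commute. For $Z=\{x\}$ we obtain
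\[
\|Q_x\psi\|\le\|L_{\{x\}}\psi\|\le\sum_{Y\ni x}w_Y\theta_Y,\qquad\text{hence}\qquad\|Q_x\psi\|^2\le\varepsilon\sum_{Y\ni x}w_Y\theta_Y^2 .
\]
This gives the first two claims, and $\sum_Xw_X\rho_X^2\le\varepsilon\rho_\Lambda^2\le\varepsilon^2\cD$.

For a cell $b$, let $s_b$ be the maximum of $\|(1+L_b)^{1/2}a(v)\psi\|$ over all $v\in\cK$ supported in $b$ with $\|v_x\|\le\|u_x\|$ for every $x$. For such $v$ we have $[L_b,a(v)]=-a(hv)$, so that
\[
(1+L_b)a(v)\psi=-a\big((h-1)v\big)\psi+\sum_{Y\cap b\ne\emptyset}w_Y\Big(\Pi_Ya(v_{b\setminus Y})\psi+a(v_Y)\Pi_Y\psi\Big).
\]
Apply $(1+L_b)^{-1/2}$ to this identity. Using $0\le h-1\le\frac12$, $\Theta_b^2\le1+L_b$ and \eqref{number}, we get
\[
s_b\le(\tfrac12+\varepsilon)s_b+\sum_{Y\cap b\neq\emptyset}w_Y\theta_Y\|u_{Y\cap b}\| .
\]
Hence $s_b^2\le9\varepsilon\sum_Yw_Y\theta_Y^2\|u_{Y\cap b}\|^2$, and $\sum_bs_b^2\le9\varepsilon\cD$. Finally, for every cell $b$,
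\[
\Theta_{\bar X}^2\le1+L_{\bar X}\le1+L+\varepsilon n_X\le2n_X(1+L_b).
\]
Since $A_X^\dagger=\sum_{b\subset\bar X}a(u_{X\cap b})$, it follows that $\sigma_X^2\le2n_X^2\sum_{b\subset\bar X}s_b^2$. By \eqref{epscell}, $\sum_Xw_X\sigma_X^2\le\varepsilon\sum_bs_b^2\le9\varepsilon^2\cD$.
\end{proof}

As in Feynman's single-mode approximation \cite{Fe}, we evaluate the energy of $A\psi$ through a double commutator.

\begin{lem}\label{defect}
Let $\cD'=\cD+\langle u,\Gamma u\rangle$. Then
\begin{align}
\operatorname{Re}\langle[A^\dagger,F]\rangle&\ge(\tfrac12-C\varepsilon)\cD',\label{gain}\\
\Big\|\sum_Xw_XB_X\psi\Big\|_-^2+\|F^\dagger\psi\|_-^2&\le C\varepsilon\cD'.\label{loss}
\end{align}
\end{lem}

\begin{proof}
By \eqref{F},
\[
\langle[A^\dagger,F]\rangle=\sum_x\langle[a(u_x),a^\dagger(\Gamma u_x)]\rangle+\sum_Xw_X\langle[A_X^\dagger,B_X]\rangle .
\]
The term labeled by $x$ equals $\langle u_x,\Gamma u_x\rangle\|P_x\psi\|^2-\langle a(\Gamma u_x)\psi,a(u_x)\psi\rangle$. So the real part of the first sum is at least $\frac12\langle u,\Gamma u\rangle-\rho_\Lambda^2$. In the second sum,
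\[
\langle[A_X^\dagger,B_X]\rangle=d_X^2+\langle A_X^\dagger A_X\psi,\Pi_X\psi\rangle+\langle\Pi_X\psi,A_XA_X^\dagger\psi\rangle-\langle A_X^\dagger\psi,(1+\Pi_X)A_X^\dagger\psi\rangle .
\]
By \eqref{number} and \eqref{ccr},
\[
\|A_XA_X^\dagger\psi\|\le\alpha_X\sigma_X,\qquad\|A_X^\dagger A_X\psi-\alpha_X^2\psi\|\le\alpha_X(\sigma_X+2\rho_X).
\]
Therefore
\begin{align*}
\operatorname{Re}\langle[A_X^\dagger,B_X]\rangle&\ge d_X^2+\alpha_X^2\theta_X^2-2\alpha_X\theta_X(\sigma_X+\rho_X)-2\sigma_X^2\\
&\ge d_X^2+\tfrac12\alpha_X^2\theta_X^2-6\sigma_X^2-4\rho_X^2 .
\end{align*}
Summing over $X$ and using Lemma \ref{empty} proves \eqref{gain}.

Next, $B_X^\dagger=(1+\Pi_X)A_X^\dagger-A_X^\dagger\Pi_X$, so \eqref{number} gives
\[
\|\Theta_{\bar X}^{-1}B_X\psi\|\le d_X+\alpha_X\theta_X,\qquad\|\Theta_{\bar X}^{-1}B_X^\dagger\psi\|\le2\sigma_X+\alpha_X\theta_X .
\]
By Lemmas \ref{corr} and \ref{empty}, both $\|\sum_Xw_XB_X\psi\|_-^2$ and $\|\sum_Xw_XB_X^\dagger\psi\|_-^2$ are at most $C\varepsilon\cD$. Since $a(\Gamma u)\Omega=0$, Lemma \ref{onebody}, applied to the cells, and \eqref{number} give
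\[
\|a(\Gamma u)\psi\|_-^2\le C\varepsilon^2\|\Gamma u\|^2\le C\varepsilon^2\langle u,\Gamma u\rangle .
\]
This proves \eqref{loss}.
\end{proof}

\subsection{The spectral gap}

\begin{thm}\label{sharp}
There is a universal constant $\varepsilon_*>0$ such that, if the number \eqref{epscell} is at most $\varepsilon_*$ for some partition of $\Lambda$ into cells, then the gap of \eqref{K} satisfies
\[
\Delta\ge\min_x\,(g_x-J_x).
\]
\end{thm}

\begin{proof}
Let $\varphi\perp\psi$. Project $\varphi$ orthogonally onto the subspace $\{(a^\dagger(v)\psi)^\perp:v\in\cK\}$. This gives
\[
\varphi=\chi+r,\qquad\chi=(A\psi)^\perp,\qquad A=a^\dagger(u),
\]
for some $u\in\cK$, where $r$ is orthogonal to $\psi$ and to every $a^\dagger(v)\psi$. We estimate the three parts of $\langle\varphi,(L-\omega)\varphi\rangle$.

\emph{The remainder.} Let $a^\dagger(v)\Omega$ be the orthogonal projection of $r'=U^\dagger r$ onto $a^\dagger(\cK)\Omega$. Since $\langle r,a^\dagger(v)\psi\rangle=0$, Lemma \ref{onebody} gives $\|v\|^2\le C\varepsilon\|v\|\langle r,Lr\rangle^{1/2}$. The orthogonal complement of $\mathbb C\Omega\oplus a^\dagger(\cK)\Omega$ is invariant under $H_\Lambda$, and $H_\Lambda\ge\frac32$ there. Hence
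\[
\tfrac32\|r\|^2\le\langle r',H_\Lambda r'\rangle+\tfrac32\|v\|^2\le(1+C\varepsilon)\langle r,Lr\rangle .
\]
As $\omega\le1$, for small $\varepsilon$ we obtain $\langle r,(L-\omega)r\rangle\ge\frac15\langle r,Lr\rangle$.

\emph{The cross term.} We have $(L-\omega)A\psi=F\psi$, and $r$ is orthogonal to $\psi$ and to $a^\dagger(\Gamma u)\psi$. Thus $\langle r,(L-\omega)\chi\rangle=\langle r,\sum_Xw_XB_X\psi\rangle$. Completing the square and using \eqref{loss}, we find
\[
2\operatorname{Re}\langle r,(L-\omega)\chi\rangle+\langle r,(L-\omega)r\rangle\ge-5\Big\|\sum_Xw_XB_X\psi\Big\|_-^2\ge-C\varepsilon\cD'.
\]

\emph{The one-particle term.} Put $\chi'=(A^\dagger\psi)^\perp$. Since $F^\dagger\psi=-(L+\omega)A^\dagger\psi$,
\begin{align*}
\langle[A^\dagger,F]\rangle&=\langle A\psi,(L-\omega)A\psi\rangle+\langle A^\dagger\psi,(L+\omega)A^\dagger\psi\rangle\\
&=\langle\chi,(L-\omega)\chi\rangle+\langle\chi',(L+\omega)\chi'\rangle .
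\end{align*}
In the second step, the contributions $\mp\omega|\langle A\rangle|^2$ of the components along $\psi$ cancel. The last term equals $\|(L+\omega)^{-1/2}(F^\dagger\psi)^\perp\|^2$, which is at most $\|F^\dagger\psi\|_-^2$. Lemma \ref{defect} now yields $\langle\chi,(L-\omega)\chi\rangle\ge(\frac12-C\varepsilon)\cD'$.

Adding these estimates, we get $\langle\varphi,(L-\omega)\varphi\rangle\ge(\frac12-C\varepsilon)\cD'$. This is nonnegative if $\varepsilon_*$ is small enough.
\end{proof}

\begin{proof}[Proof of part (i) of the main theorem]
Divide the chain into cells of $\bar k$ consecutive sites, the last one possibly shorter. Each interval in \eqref{chain} meets at most two cells. Each cell meets at most $\sum_{k=1}^{\bar k}(\bar k+k)$ intervals, and each of these has $w_X\le2|t|$. Hence
\begin{equation}\label{cells}
\sum_{X\cap b\neq\emptyset}w_X\le\bar k(3\bar k+1)|t|,
\end{equation}
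and $\varepsilon\le4e^8\bar k^2|t|$. Apply Theorem \ref{sharp} with $c_*=\varepsilon_*/(4e^8)$. The case of equality is in Remark \ref{optimal}.
\end{proof}

\section{An explicit range of coupling constants}\label{sec-explicit}

This section is independent of the previous two. We use the Kirkwood--Thomas ansatz $\psi=e^c$ \cite{KT,DK,Y}, with the exponential taken in the algebra $\cH$, and we deduce the gap from the linearized equation as in \cite{BDL}. The better constants come from evaluating each two-site term in closed form (Lemma \ref{pair}) and from using the submultiplicative norm
\[
\tn f=\sum_S2^{-|S|}\|f_S\| .
\]
We call $c\in\cH$ \emph{admissible} if $c_\emptyset=0$ and $\tn{Q_xc}\le\frac18$ for all $x$.

\begin{thm}\label{explicit}
If $|X|\le2$ for all terms in \eqref{K} and $J\le\frac14$, then $\Delta\ge1-3J$.
\end{thm}

\begin{proof}
Add constants so that $\|V_X\|\le w_X/2$. By adjoining an uncoupled site to each one-site term, we may assume that $|X|=2$ for all terms. Suppose for the moment that $Ke^c=Ee^c$ for some eigenvalue $E$ and some admissible $c$.

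\emph{Step 1: this eigenvalue is the lowest one, and $\Delta\ge1-3J$.} For $f\in\cH$ we have
\[
e^{-c}(K-E)(fe^c)=H_\Lambda f+Rf,\qquad Rf=\sum_Xe^{-c}[V_X,\hat f]e^c .
\]
Clearly $R\Omega=0$, and Lemma \ref{pair} gives $\tn{Rf}\le3J\sum_S|S|\tn{f_S}$. Any eigenvector not proportional to $e^c$ has the form $fe^c$ with $Q_\Lambda f\neq0$. If its eigenvalue is $E+\lambda$, then $(H_\Lambda-\lambda)Q_\Lambda f=-Q_\Lambda Rf$, so that
\[
\sum_{S\ne\emptyset}(|S|-\lambda)\tn{f_S}\le3J\sum_{S\neq\emptyset}|S|\tn{f_S}.
\]
This forces $\lambda\ge1-3J$.

\emph{Step 2: the bound on $c$ improves.} The eigenvalue equation reads
\[
H_\Lambda c+\sum_Xe^{-c}V_Xe^c=E\Omega .
\]
Fix $x$, and put $f=Q_xc$ and $c'=P_xc$. Then $c'$ is admissible, and $e^{\pm c}=e^{\pm c'}(\Omega\pm f)$ because $f^2=0$. If $x\notin X$, then $V_X$ commutes with $Q_x$ and $\hat fV_X\hat f=0$. Consequently
\[
Q_x\big(e^{-c}V_Xe^c\big)=e^{-c'}[V_X,\hat f]e^{c'}\qquad(x\notin X).
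\]
Apply $Q_x$ to the eigenvalue equation. Use the first estimate of Lemma \ref{pair} for $X\ni x$ and the second one for $X\not\ni x$. This gives
\[
\sum_{S\ni x}|S|\tn{c_S}\le0.496\,J+3J\sum_{S\ni x}(|S|-1)\tn{c_S}.
\]
Since $3J\le1$, we conclude that $\tn{Q_xc}\le0.496\,J<\frac18$.

\emph{Step 3: continuation.} Consider the set of $s\in[0,1]$ for which $H_\Lambda+s\sum_XV_X$ has an eigenvector $e^c$ with $c$ admissible. It contains $0$, and it is closed by compactness. It is also open. Indeed, by Step 1 the eigenvalue is simple, so the eigenvector and its logarithm continue to nearby $s$, and by Step 2 the logarithm remains admissible. Hence $s=1$ belongs to the set.
\end{proof}

Part (ii) of the main theorem follows by applying Theorem \ref{explicit} to the chain of cells used in \eqref{cells}.

\section{Examples at stronger coupling}\label{sec-ex}

The form of \eqref{weyl} suggests that it might hold without any smallness assumption. We show that it does not, first for nearest-neighbor chains.

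\begin{proof}[Proof of part (iii) of the main theorem]
Take sites $0,1,\dots,2D$, each with an orthonormal basis $|0\rangle=\Omega_x$, $|1\rangle$, $|2\rangle$, and let $H_x=Q_x$. Every bond $e$ has one odd site. For the two end bonds, let $\Pi_e$ project onto the two states in which only the odd site is excited. For every other bond, let $\Pi_e$ project onto the span of $|20\rangle+|02\rangle$ and of the state with $1$ on the odd site and $0$ on the even site. Then
\[
K_*:=H_\Lambda-\tfrac12\sum_e\Pi_e=\tfrac12\sum_e(H_e-\Pi_e)+\tfrac12(Q_0+Q_{2D})\ge0 .
\]
A vector lies in $\ker K_*$ exactly when the following conditions hold. The end sites are empty, no two adjacent sites are excited, the level $1$ occurs only on odd sites, and the amplitudes do not change when a $2$ moves to an empty neighboring site in $\{1,\dots,2D-1\}$. If a $2$ coexists with another excitation, it can be moved until it is adjacent to one, so such configurations have amplitude zero. Therefore
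\[
\ker K_*=(\mathbb C^2)^{\otimes D}\oplus\mathbb C\zeta .
\]
The qubits are the levels $0,1$ of the odd sites, and $\zeta$ is the normalized uniform superposition of a single $2$ on the sites $1,\dots,2D-1$.

Let $\beta\ge0$. For $e=\{2j-2,2j-1\}$, $1\le j\le D$, put $v_e=2|01\rangle$, and for $j=1$ add $2\beta\sqrt{2D-1}\,|02\rangle$ to this vector. For all other bonds put $v_e=0$. In each case $v_e\in\operatorname{Ran}\Pi_e$. Define
\[
R_e=|v_e\rangle\langle00|-|00\rangle\langle v_e|,\qquad V_e=1-2e^{sR_e}\Pi_ee^{-sR_e},\qquad t=\frac{1-s}4 .
\]
Then $\|V_e\|=1$ and $1-4t=s$. Up to an additive constant, the Hamiltonian equals
\[
K_*+s\Big(H_\Lambda-K_*+\tfrac12\sum_e\big(|v_e\rangle\langle00|+\mathrm{h.c.}\big)\Big)+O(s^2).
\]
Fix $D$ and $\beta$, and let $s\downarrow0$. By degenerate perturbation theory, $\Delta/s$ tends to the gap of the compression of the bracket to $\ker K_*$. This compression is
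\[
M_\beta=(M\oplus1)+\beta\big(|\zeta\rangle\langle\Omega|+\mathrm{h.c.}\big),\qquad M=\sum_{j=1}^D\begin{pmatrix}0&1\\1&1\end{pmatrix}_{\!j}.
\]
We have $\|M\|\le2D$. The ground state $\chi$ of $M$ is unique, has negative energy $E_M$, and satisfies $|\langle\chi,\Omega\rangle|=p^D$ for a constant $p<1$.

Replace $\Omega$ by $\Omega'=\Omega-\langle\chi,\Omega\rangle\chi$ in $M_\beta$. This changes the operator by $\beta p^D$ in norm and makes $\chi$ an eigenvector with eigenvalue $E_M$. At $\beta=0$, the lowest eigenvalue on $\chi^\perp$ exceeds $E_M$. For $D$ so large that $\|\Omega'\|\ge\frac12$, the trial vector $(\Omega'/\|\Omega'\|-\zeta)/\sqrt2$ shows that this eigenvalue is at most $-2D\le E_M$ at $\beta=7D$. So the modified operator has a degenerate ground state for some $\beta\le7D$. For this $\beta$ the gap of $M_\beta$ is at most $14Dp^D$. Choose $D$ with $14Dp^D<\eta$, and then choose $s$ small.
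\end{proof}

On general interaction graphs the bound fails earlier. In particular, no version of it that is uniform in the size of the terms can go beyond $J=\frac12$.

\begin{prop}
For $k\ge2$ and $\frac k{2k-1}<J<1$, there is a system of qubits with $H_x=Q_x$ and $k$-site interactions of strength $J$ for which $\Delta<1-J$.
\end{prop}

\begin{proof}
Take $n$ qubits and put $w=J/\binom{n-1}{k-1}$. For every set $X$ of $k$ sites, let $V_X$ be $w$ times the projection onto $\cos\vartheta\,\Omega_X+\sin\vartheta\,W_X$, where $W_X$ is the normalized symmetric state with two excitations in $X$. At $\vartheta=0$, the states with $m$ excitations have energy $e_m=m+w\binom{n-m}k$. These energies increase strictly, and $e_1-e_0=1-J$.

We follow the two lowest levels in the permutation-symmetric sector, with basis $|m\rangle$. Their difference bounds $\Delta$ from above when $\vartheta$ is small. The term of order $\vartheta$ in $K$ connects $|m\rangle$ only to $|m\pm2\rangle$. The square of its matrix element between $|m\rangle$ and $|m+2\rangle$ is
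\[
w^2\binom k2^{-1}\binom{n-m-2}{k-2}^2\binom{m+2}2\binom{n-m}2\ \xrightarrow[n\to\infty]{}\ J^2\,\frac{k-1}k\binom{m+2}2 ,
\]
while $e_{m+2}-e_m\to2(1-J)$. The term of order $\vartheta^2$ is $w\sum_X(|W_X\rangle\langle W_X|-P_X)$, and it contributes $J$ to the difference. Hence the difference is $1-J+\lambda_n\vartheta^2+O(\vartheta^3)$, with
\[
\lim_{n\to\infty}\lambda_n=J-\frac{k-1}k\,\frac{J^2}{1-J}<0 .
\]
Choose $n$ large, and then $\vartheta$ small.
\end{proof}

\appendix
\section{Appendix}\label{app}

\begin{lem}\label{profiles}
For profiles $\mu,\nu$, for $0<\delta\le\kappa$ and for $m\ge1$,
\[
\|\mu\star\nu\|_\kappa\le4\|\mu\|'_\kappa\|\nu\|'_\kappa,\qquad\|\mu\|'_{\kappa-\delta}\le\frac{\|\mu\|_\kappa}{e\delta},\qquad
\frac{\|(\mu\star)^m\nu\|_{\kappa-\delta}}{m!}\le\Big(\frac{4\|\mu\|_\kappa}\delta\Big)^m\|\nu\|_\kappa .
\]
\end{lem}

\begin{proof}
A site of $X\cup Y$ lies in $X$ or in $Y$. In the first case we sum over $Y$ using that it contains one of the $|X|$ sites of $X$. The second case is symmetric. Thus
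\[
\|\mu\star\nu\|_\kappa\le2\|\mu\|'_\kappa\|\nu\|_\kappa+2\|\mu\|_\kappa\|\nu\|'_\kappa,
\]
which implies the first bound. The second follows from $e\delta|S|\le e^{\delta|S|}$. Inserting it in the last display gives $\|\mu\star\nu\|_{\kappa-\delta}\le4(e\delta)^{-1}\|\mu\|_\kappa\|\nu\|_\kappa$. Apply this $m$ times with $\delta/m$ in place of $\delta$, and use $m^m\le e^mm!$.
\end{proof}

\begin{lem}\label{pair}
Let $V$ be supported in $X=\{x,y\}$ with $\|V\|\le w/2$, and let $c$ be admissible. Then, for every $f=f_S$,
\[
\tn{Q_x(e^{-c}Ve^c)}\le0.496\,w,\qquad\tn{e^{-c}[V,\hat f]e^c}\le3w\,|S\cap X|\,\tn f .
\]
\end{lem}

\begin{proof}
Multiplication by $e^{P_Xc}$ commutes with $V$ and $\hat f$, so we may replace $e^c$ by $G=e^{Q_Xc}$. Put $\alpha=Q_xP_yc$, $\beta=P_xQ_yc$ and $\gamma=Q_xQ_yc$. Writing $1$ for $\Omega$, we have
\[
G^{\pm1}=1\pm(\alpha+\beta+\gamma)+\alpha\beta,\qquad\tn\alpha+\tn\gamma\le\tfrac18,\qquad\tn\beta+\tn\gamma\le\tfrac18 .
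\]
For $\xi\in\cH$ and $A\subset X$, let $\xi^A$ be the part of $\xi$ whose excited sites in $X$ are exactly those of $A$. Introduce the mixed norm
\[
\mathcal N(\xi)=\sum_{T\subset\Lambda\setminus X}2^{-|T|}\Big(\sum_{A\subset X}\|\xi_{A\cup T}\|^2\Big)^{1/2}.
\]
Then $\mathcal N(V\xi)\le\frac w2\mathcal N(\xi)$, and for $\lambda_A\ge0$,
\begin{equation}\label{mixed}
\mathcal N(\xi)\le\sum_A2^{|A|}\tn{\xi^A},\qquad\sum_A\lambda_A2^{|A|}\tn{\xi^A}\le\Big(\sum_A\lambda_A^2\Big)^{1/2}\mathcal N(\xi).
\end{equation}
The first inequality gives $\mathcal N(G)\le1+2\tn\alpha+2\tn\beta+4\tn\gamma+4\tn\alpha\,\tn\beta\le\frac{25}{16}$. Hence $\mathcal N(VG)\le\frac{25}{32}w$.

Next, $\tn{G^{-1}}\le\frac{81}{64}$, $\tn{P_xG^{-1}}\le\frac98$ and $\tn{Q_xG^{-1}}\le\frac9{64}$. Moreover, $G^{-1}$ acts on $\xi^{\{x\}}$, $\xi^{\{y\}}$ and $\xi^X$ as $1-\beta$, $1-\alpha$ and $1$, respectively. So each norm in the following table is bounded by the left side of the second inequality in \eqref{mixed}, with the coefficients shown:
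\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc|c}
&\lambda_\emptyset&\lambda_{\{x\}}&\lambda_{\{y\}}&\lambda_X&(\sum_A\lambda_A^2)^{1/2}\\\hline
\tn{G^{-1}\xi}&81/64&9/16&9/16&1/4&97/64\\
\tn{P_x(G^{-1}\xi)}&9/8&0&1/2&0&\sqrt{97}/8\\
\tn{Q_x(G^{-1}\xi)}&9/64&9/16&1/16&1/4&\sqrt{1649}/64
\end{array}
\]
The last row with $\xi=VG$ proves the first estimate, because $\frac{25}{32}\cdot\frac{\sqrt{1649}}{64}<0.496$.

For the second estimate, the commutator vanishes if $S\cap X=\emptyset$. Otherwise we may assume that $x\in S$, and then
\[
G^{-1}[V,\hat f]G=G^{-1}V(fG)-f\,P_x(G^{-1}VG).
\]
The last term has norm at most $\frac{25}{32}\cdot\frac{\sqrt{97}}8\,w\tn f\le w\tn f$. If $y\notin S$, then $fG=f(1+\beta)$ and $\mathcal N(fG)\le\frac52\tn f$, so the first term has norm at most $\frac{97}{64}\cdot\frac54\,w\tn f\le2w\tn f$. If $y\in S$, then $fG=f$ and $\mathcal N(f)=4\tn f$, so the first term has norm at most $\frac{97}{32}\,w\tn f\le4w\tn f$. In both cases the estimate follows.
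\end{proof}

\end{document}
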